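# The exact relaxation of the Burkholder energy at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astala, Faraco, Guerra, Koski and Kristensen proved that the critical Burkholder energy is lower semicontinuous along locally uniformly convergent sequences of $K$-quasiregular maps, provided the limit lies in $W^{1,p}_{\rm loc}$, $p=2K/(K-1)$. They asked whether this proviso can be removed. It cannot, and we compute exactly how much energy can be lost. For every $K$-quasiregular map $u$, the measures $t^p\mathbf 1_{\{|Du|>t\}}\,dm$ converge to a singular measure $\sigma_u$, and the relaxed energy is $B(Du)\,dm-\sigma_u$. In particular, lower semicontinuity holds at $u$ if and only if $\sigma_u=0$. The same formula holds with no distortion assumption, for all $W^{1,2}_{\rm loc}$ maps with $B(Du)^+\in L^1_{\rm loc}$.

## 1. Introduction

Throughout,
$$p>2,\qquad K=\frac p{p-2},\qquad k=\frac{K-1}{K+1}=\frac1{p-1},$$
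and $\Omega\subset\mathbb C$ is a domain. Lebesgue measure is written $m$ or $|\cdot|$. Weak\* convergence of measures means convergence against $C_c$.

For a real-linear map $Az=a_+z+a_-\bar z$, put $|A|=|a_+|+|a_-|$ (the operator norm) and $\ell(A)=|a_+|-|a_-|$. Then $\det A=|A|\,\ell(A)$. The Burkholder integrand is
$$B(A)=\big((p-1)|a_-|-|a_+|\big)|A|^{p-1}=\tfrac12\big((p-2)|A|-p\,\ell(A)\big)|A|^{p-1}.$$
A map $u\in W^{1,2}_{\rm loc}$ is $K$-quasiregular exactly when $B(Du)\le0$ a.e.

### Previous results

Let $u$ be $K$-quasiregular. Astala [3] proved that $Du\in L^{p,\infty}_{\rm loc}$, although in general $Du\notin L^p_{\rm loc}$. Astala, Iwaniec, Prause and Saksman [7] proved that $B(Du)\in L^1_{\rm loc}$. Building on [4], Astala, Faraco, Guerra, Koski and Kristensen obtained the following.

**Theorem** ([5, Theorem 1.5]). *Let $u_j\to u$ locally uniformly in $\Omega$, all maps being $K$-quasiregular. If $u\in W^{1,p}_{\rm loc}(\Omega)$, then*
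$$\liminf_{j\to\infty}\int_EB(Du_j)\,dm\ge\int_EB(Du)\,dm\quad\text{for all }E\Subset\Omega\text{ with }|\partial E|=0.\tag{1.1}$$

They left open whether the automatic regularity $Du\in L^{p,\infty}_{\rm loc}$ suffices. There have been two relevant advances since.

* Raiţă [13] showed that $B(Du_j)$ is locally equi-integrable if the $K$-quasiregular maps $u_j$ are bounded in $W^{1,p}_{\rm loc}$.
* Agazzi et al. [2] proved Iwaniec's conjecture by showing that the Burkholder–Šverák integrand $L$, and hence $B$, is quasiconvex. By classical theory, $\int B(Du)$ is then weakly lower semicontinuous on Dirichlet classes in $W^{1,p}$.

In all these semicontinuity results the limit lies in $W^{1,p}_{\rm loc}$.

Some condition on the limit is needed, as the classical radial extremals of [7, 8] show. Let $u(z)=z|z|^{1/K-1}$, so that $B(Du)=0$ a.e. Let $u_r(z)=r^{1/K-1}z$ for $|z|<r$, and $u_r=u$ elsewhere. These maps are $K$-quasiconformal and $u_r\to u$ uniformly as $r\to0$. But $B(Du_r)=-r^{-2}\mathbf 1_{\{|z|<r\}}$, so (1.1) fails on the unit disc $\mathbb D$ by the amount $\pi$. Notice that $t^p|\{|Du|>t\}|=\pi$ as well. Our main theorem shows that this agreement is a general law.

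### New results

**Theorem 1.** *Let $u:\Omega\to\mathbb C$ be any $K$-quasiregular map.*

1. *The weak\* limit*
$$\sigma_u=\lim_{t\to\infty}t^p\,\mathbf 1_{\{|Du|>t\}}\,m\tag{1.2}$$
*exists. It is a Radon measure, singular with respect to $m$.*
2. *If $K$-quasiregular maps $u_j$ converge to $u$ locally uniformly, then for all $E\Subset\Omega$ with $|\partial E|=0$,*
$$\liminf_{j\to\infty}\int_EB(Du_j)\,dm\ \ge\ \int_EB(Du)\,dm-\sigma_u(\overline E).$$
3. *There are smooth $K_j$-quasiregular maps $u_j:\Omega\to\mathbb C$, with $K_j<K$, such that $u_j\to u$ locally uniformly and $B(Du_j)\,m\to B(Du)\,m-\sigma_u$ weakly\*. They give equality in (2) whenever $\sigma_u(\partial E)=0$.*
4. *Consequently, (1.1) holds for every $K$-quasiregular sequence converging locally uniformly to $u$ if and only if*
$$\liminf_{t\to\infty}t^p\,|Q\cap\{|Du|>t\}|=0\quad\text{for every compact }Q\subset\Omega.\tag{1.3}$$

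Condition (1.3) is strictly weaker than $u\in W^{1,p}_{\rm loc}$. For example, $u(z)=z|z|^{1/K-1}\big(\log(e/|z|)\big)^{-1/p}$ is $K$-quasiconformal on $\mathbb D$. It satisfies (1.3), but $|Du|^p=|z|^{-2}/\log(e/|z|)$ is not integrable near $0$.

Quasiregularity can also be dropped. The class
$$X(\Omega)=\{u\in W^{1,2}_{\rm loc}(\Omega,\mathbb C):\ B(Du)^+\in L^1_{\rm loc}(\Omega)\}$$
contains all $K$-quasiregular maps and all of $W^{1,p}_{\rm loc}$.

**Theorem 2.**

(a) *If $u\in X(\Omega)$, then $B(Du)\in L^1_{\rm loc}$. The limit (1.2) exists, is a singular Radon measure, and equals the weak\* limit of $\frac{p-q}p|Du|^q\,m$ as $q\uparrow p$. We write*
$$\mathcal B_u=B(Du)\,m-\sigma_u.$$

(b) *Let $u_j\in X(\Omega)$ converge to $u$ in $L^1_{\rm loc}$, with $B(Du_j)^+$ bounded in $L^1_{\rm loc}$. Then $u\in X(\Omega)$, the measures $|\mathcal B_{u_j}|$ are locally uniformly bounded, and*
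$$\liminf_{j\to\infty}\int\varphi\,d\mathcal B_{u_j}\ge\int\varphi\,d\mathcal B_u\qquad\text{for all }0\le\varphi\in C_c(\Omega).$$

(c) *If $u\in X(\Omega)$ and $U\Subset\Omega$ is open, there are smooth maps $u_j\to u$, uniformly on $U$, such that $B(Du_j)$ is bounded in $L^1(U)$ and $B(Du_j)\,m\to\mathcal B_u$ weakly\* in $U$.*

With fixed boundary values, no bound on the sequence is needed.

**Theorem 3.** *Let $\Omega$ be bounded.*

(a) *If $u_j,u\in X(\mathbb C)$ agree outside $\Omega$ and $u_j\to u$ in $L^1(\Omega)$, then $\liminf_j\mathcal B_{u_j}(\overline\Omega)\ge\mathcal B_u(\overline\Omega)$.*

(b) *If $v\in X(\mathbb C)$ has compact support in $\Omega$, then*
$$\min\Big\{\liminf_{j}\int B(Dv_j):\ v_j\in C_c^\infty(\Omega),\ v_j\to v\text{ in }L^1\Big\}=\int B(Dv)-\lim_{t\to\infty}t^p|\{|Dv|>t\}|.$$

(c) *If $g:\mathbb C\to\mathbb C$ is $K$-quasiregular, then $\mathcal B_v(\overline\Omega)$ attains its minimum among $K$-quasiregular maps $v\in g+W^{1,2}_0(\Omega)$, extended by $g$ outside $\Omega$.*

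The relation of $\mathcal B_u$ to $B(Du)$ is analogous to that of the distributional Jacobian to the pointwise one; compare Müller [12].

The existence of $\sigma_u$ and the lower bounds come from a monotonicity formula, which rests on the theorem of [2] (Section 3). Sharpness needs two separate constructions. For quasiregular maps we use the equality case of Harnack's inequality along a holomorphic motion (Section 4). For general maps we use logarithmic averages of Lipschitz truncations (Section 5).

## 2. Preliminaries

We use the following known facts. Here $S$ is the Beurling–Ahlfors transform.

**(F1)** [2, Theorem 1 and Corollary 2]. The integrand $L$, equal to $\det A$ for $|A|\le1$ and to $2|a_+|-1$ for $|A|>1$, is quasiconvex. Moreover, $\|S\|_{L^q\to L^q}=q-1$ for $q\ge2$.

**(F2)** Let $U$ be bounded and open. Let $H(z,A)$ be continuous and quasiconvex in $A$, with $-C\le H(z,A)\le C(1+|A|)$. Then $\int_UH(z,Du)$ is sequentially weakly lower semicontinuous on $W^{1,q}(U)$ for $q>1$ [1]. If $H$ does not depend on $z$, the integral is lower semicontinuous on $W^{1,1}(U)$ under $L^1$ convergence [9, 10].

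**(F3)** $B^+$ is polyconvex [11]. Hence $\int_UB(Du)^+$ is sequentially weakly lower semicontinuous on $W^{1,q}(U)$ for $q>2$.

**(F4)** [6, Chapters 2 and 5]. For $\mu$ vanishing outside $\mathbb D$ with $\|\mu\|_\infty<1$, let $f^\mu=z+O(1/z)$ be the principal solution of $f_{\bar z}=\mu f_z$.

* The area theorem gives $\int_{\mathbb D}\det Df^\mu\le\pi$.
* If $|\mu_j|\le k\mathbf 1_{\mathbb D}$ and $\mu_j\to\mu$ in measure, then $f^{\mu_j}\to f^\mu$ uniformly and in $W^{1,2}_{\rm loc}(\mathbb C)$.
* If $\mu\in C^\infty_c(\mathbb D)$, $|\mu|\le k$ and $\lambda\in\mathbb D$, then $f^{\lambda\mu/k}$ is a smooth diffeomorphism. Its $z$-derivative is zero-free, jointly continuous in $(\lambda,z)$, and holomorphic in $\lambda$.
* Every $W^{1,2}_{\rm loc}$ solution of $u_{\bar z}=\mu u_z$ on an open set equals $h\circ f^\mu$ with $h$ holomorphic (Stoilow factorization).

**Lemma 4.** *Let $2<q<p$ and let $U\Subset V\Subset\Omega$ be open. For all $u\in X(\Omega)$,*
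$$\|u\|_{L^\infty(U)}+\|Du\|_{L^q(U)}\le C(p,q,U,V)\Big(\|u\|_{L^1(V)}+\|B(Du)^+\|_{L^1(V)}^{1/p}\Big).$$

*Proof.* Write $u_{\bar z}=\mu u_z+e$ with $|\mu|\le k$ and $|e|=(|u_{\bar z}|-k|u_z|)_+$. Then $|e|^p\le|e||Du|^{p-1}=kB(Du)^+$. For $\chi\in C_c^\infty(V)$,
$$(I-\mu S)(\chi u)_{\bar z}=\chi e+(\chi_{\bar z}-\mu\chi_z)u.$$
Since $k(q-1)<1$, the Neumann series converges in both $L^2$ and $L^q$. Thus
$$\|D(\chi u)\|_r\le C\big(\|\chi e\|_r+\|u\nabla\chi\|_r\big),\qquad r\in\{2,q\}.\tag{2.1}$$
Take $r=2$ and $\chi=\eta^3$, with $\eta$ a cut-off function. By Hölder's and Sobolev's inequalities,
$$\|\eta^2u\|_2\le\|\eta^3u\|_4^{2/3}\|u\|_{L^1(V)}^{1/3}\le C\|D(\eta^3u)\|_2^{2/3}\|u\|_{L^1(V)}^{1/3}.$$
After absorbing by Young's inequality we get a local $W^{1,2}$ bound, hence a local $L^q$ bound on $u$. Now apply (2.1) with $r=q$ and the Sobolev embedding. ∎

In particular, if $u\in X(\Omega)$ and $0\le\chi\in C_c^\infty(\Omega)$, then
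$$\chi u\in X(\mathbb C).\tag{2.2}$$
Indeed, $|B(D(\chi u))-\chi^pB(Du)|\le C(1+|Du|^{p-1})$, which is integrable on $\operatorname{supp}\chi$.

For $t>0$ put $L_t(A)=t^2L(A/t)$ and
$$M_t(A)=L_t(A)-\det A=(|A|-t)_+\,(t-\ell(A)).$$
We have $-t^2\le L_t(A)\le2t|A|$ and $|M_t(A)|\le|A|^2$. Since $|\cdot|$ and $\ell$ are $1$-Lipschitz,
$$|M_t(A+H)-M_t(A)|\le3|H|\,(|A|+|H|)\,\mathbf 1_{\{|A|+|H|>t\}}.\tag{2.3}$$
By (F1) and approximation,
$$\int M_t(Dv)=\int L_t(Dv)\ge0\quad\text{for every compactly supported }v\in W^{1,2}(\mathbb C).\tag{2.4}$$

Baernstein and Montgomery-Smith [8] represented $B$ as an integral of the $M_t$. We need a truncated form of their identity. Put $d_p=(p-1)(p-2)/2$ and $c_p=p\,d_p$, and define
$$G_T(A)=c_p\int_0^Tt^{p-3}M_t(A)\,dt,\qquad\theta(r)=2d_p\int_0^rs^{p-3}(1-s)_+\,ds.$$
The function $\theta$ is nondecreasing, $\theta(0)=0$, and $\theta=1$ on $[1,\infty]$.

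**Lemma 5.** *For all $A$ and all $T>0$,*
$$G_T(A)=\theta(T/|A|)\,B(A)-d_p\,T^{p-2}(|A|-T)_+^2 .$$
*In particular $G_T(A)=B(A)$ when $|A|\le T$.*

*Proof.* Let $a=|A|>0$ and split
$$t-\ell(A)=\tfrac2p\,a^{1-p}B(A)+\big(t-\tfrac{p-2}pa\big).$$
The first summand contributes $\theta(T/a)B(A)$ to $G_T(A)$. For the second, use
$$\frac d{dt}\big[t^{p-2}(a-t)_+^2\big]=-p\,t^{p-3}(a-t)_+\big(t-\tfrac{p-2}pa\big).\qquad∎$$

## 3. The defect measure and lower semicontinuity

Fix $q_0\in(\max\{2,p-1\},p)$ and put $\gamma=q_0+1-p>0$.

**Proposition 6.** *Let $u\in X(\Omega)$, $0\le\eta\in C_c^\infty(\Omega)$, and $\Gamma_u(T)=\int G_T(\eta Du)\,dm$. Then*
$$\Gamma_u(T')\ge\Gamma_u(T)-C_0T^{-\gamma}\qquad(T'\ge T>0),\tag{3.1}$$
*where $C_0$ depends only on $p,q_0,\eta$ and an upper bound for $\|u\|_\infty+\|Du\|_{q_0}$ on $\operatorname{supp}\eta$. Moreover, $\eta^pB(Du)\in L^1$, the limit $s(\eta)=\lim_{t\to\infty}t^p|\{\eta|Du|>t\}|$ exists and is finite, and*
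$$\lim_{T\to\infty}\Gamma_u(T)=\int\eta^pB(Du)\,dm-s(\eta).\tag{3.2}$$

*Proof.* We have $D(\eta u)=\eta Du+H$, where $H=u\otimes\nabla\eta$ is bounded. By (2.3) and (2.4),
$$\int M_t(\eta Du)\ge-3\|H\|_\infty\,t^{1-q_0}\int(\eta|Du|+|H|)^{q_0}.$$
Multiplying by $c_pt^{p-3}$ and integrating over $(T,T')$ gives (3.1).

Put $F(T)=\int(\eta|Du|-T)_+^2$ and $\theta_T=\theta\big(T/(\eta|Du|)\big)$. By Lemma 5,
$$\Gamma_u(T)+\int\theta_T\,\eta^pB(Du)^-+d_pT^{p-2}F(T)=\int\theta_T\,\eta^pB(Du)^+.\tag{3.3}$$
The right side is bounded, so $\Gamma_u$ is bounded above. By (3.1), $\Gamma_u(T)$ has a finite limit as $T\to\infty$. Since $\theta_T\uparrow1$, monotone convergence in (3.3) gives $\eta^pB(Du)\in L^1$ and
$$d_pT^{p-2}F(T)\longrightarrow s:=\int\eta^pB(Du)-\lim_{T\to\infty}\Gamma_u(T).$$

To identify $s$ we use the monotone density theorem: if $\phi\ge0$ is nonincreasing, $a>0$, and $T^a\int_T^\infty\phi\to b<\infty$, then $T^{a+1}\phi(T)\to ab$. (Compare $\phi(T)$ with its averages over $[T/r,T]$ and $[T,rT]$, and let $r\downarrow1$.)

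With $N(t)=|\{\eta|Du|>t\}|$ we have $F(T)=2\int_T^\infty\int_t^\infty N(\tau)\,d\tau\,dt$. Two applications of the theorem give
$$2T^pN(T)\to(p-1)(p-2)\,s/d_p=2s.\qquad∎$$

### Proof of Theorem 2(a), except singularity

Proposition 6 gives $B(Du)\in L^1_{\rm loc}$. Put $\sigma^t=t^p\mathbf 1_{\{|Du|>t\}}m$. Let $U\Subset V\Subset\Omega$ be open, and choose a smooth $\eta$ with $\mathbf 1_U\le\eta\le\mathbf 1_V$. Then
$$\limsup_{t\to\infty}\sigma^t(U)\le s(\eta)\le\liminf_{t\to\infty}\sigma^t(V).$$
So $\sigma^t$ is locally bounded as $t\to\infty$, and any two subsequential weak\* limits satisfy $\sigma(U)\le\sigma'(\overline V)$. Shrinking $U$ and $V$ to a compact set gives $\sigma\le\sigma'$. By symmetry $\sigma=\sigma'$, so the limit (1.2) exists.

Next we show that
$$\lim_{t\to\infty}t^p|\{\eta|Du|>t\}|=\int\eta^p\,d\sigma_u\qquad\text{for all }0\le\eta\in C_c(\Omega).\tag{3.4}$$
Choose $0<a_0<\dots<a_n$ with $a_n>\max\eta$ and $\sigma_u(\{\eta=a_i\})=0$. Let $E_i=\{a_{i-1}<\eta\le a_i\}$. Then $\sigma^t(E_i)\to\sigma_u(E_i)$, and
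$$a_{i-1}^p\,\sigma^{t/a_{i-1}}(E_i)\le t^p|E_i\cap\{\eta|Du|>t\}|\le a_i^p\,\sigma^{t/a_i}(E_i).$$
The set $\{\eta\le a_0\}$ contributes at most $a_0^p\,\sigma^{t/a_0}(\operatorname{supp}\eta)$. Letting $t\to\infty$, and then letting $a_0$ and the mesh tend to zero, proves (3.4).

Finally, for $\varphi\in C_c(\Omega)$ and $2<q<p$,
$$\frac{p-q}p\int\varphi|Du|^q=\frac qp\int_1^\infty\Big(\int\varphi\,d\sigma^t\Big)(p-q)\,t^{q-p-1}\,dt+O(p-q).$$
The probability measures $(p-q)t^{q-p-1}dt$ on $[1,\infty)$ escape to infinity as $q\uparrow p$. So the limit is $\int\varphi\,d\sigma_u$. ∎

Combining (3.1), (3.2) and (3.4), we obtain, for $0\le\eta\in C_c^\infty(\Omega)$ and every $T>0$,
$$\int\eta^p\,d\mathcal B_u=\lim_{T'\to\infty}\Gamma_u(T')\ \ge\ \Gamma_u(T)-C_0T^{-\gamma}.\tag{3.5}$$
If $v\in X(\mathbb C)$ has compact support, we may take $\eta=1$ on that support, and then
$$\mathcal B_v(\mathbb C)=c_p\int_0^\infty t^{p-3}\Big(\int M_t(Dv)\,dm\Big)dt.\tag{3.6}$$
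The inner integrals are nonnegative by (2.4).

### Proof of Theorem 2(b)

By Lemma 4, $(u_j)$ is bounded in $L^\infty_{\rm loc}\cap W^{1,q_0}_{\rm loc}$. Hence $u_j\rightharpoonup u$ in $W^{1,q_0}_{\rm loc}$ and $\det Du_j\rightharpoonup\det Du$ in $L^{q_0/2}_{\rm loc}$. By (F3), $u\in X(\Omega)$.

Fix $0\le\eta\in C_c^\infty(\Omega)$. Then (3.5) holds for all $u_j$ with one constant $C_0$. Taking $T=1$ and using $|G_1(A)|\le C|A|^2$, we see that $\int\eta^pd\mathcal B_{u_j}$ is bounded below. Since $\mathcal B_{u_j}\le B(Du_j)^+m$, the measures $|\mathcal B_{u_j}|$ are locally uniformly bounded.

For fixed $T$,
$$G_T(\eta(z)A)=c_p\int_0^Tt^{p-3}L_t(\eta(z)A)\,dt-\frac{c_pT^{p-2}}{p-2}\,\eta(z)^2\det A.$$
By (F1), the first term satisfies the hypotheses of (F2). The integral of the second term converges along $(u_j)$. So $\liminf_j\Gamma_{u_j}(T)\ge\Gamma_u(T)$, and (3.5) gives
$$\liminf_{j\to\infty}\int\eta^p\,d\mathcal B_{u_j}\ge\Gamma_u(T)-C_0T^{-\gamma}.$$
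Letting $T\to\infty$ proves the assertion for $\varphi=\eta^p$. For general $\varphi\ge0$, approximate $\varphi^{1/p}$ uniformly by such functions $\eta$, supported in a fixed compact set. ∎

### Singularity of $\sigma_u$

Let $\beta=d\sigma_u/dm$. Almost every $z_0$ has the following properties: $u$ is differentiable at $z_0$; $z_0$ is a Lebesgue point of $B(Du)$ and of $\beta$; and the singular part of $\sigma_u$ has density zero at $z_0$.

At such a point the maps $u_r(z)=(u(z_0+rz)-u(z_0))/r$ converge uniformly on $\mathbb D$ to the linear map $A=Du(z_0)$. The functions $B(Du_r)^+$ are bounded in $L^1(\mathbb D)$, and $\mathcal B_{u_r}\to(B(A)-\beta(z_0))\,m$ weakly\*. Part (b), whose proof did not use singularity, gives $B(A)-\beta(z_0)\ge B(A)$. Hence $\beta(z_0)=0$. This completes the proof of Theorem 2(a). ∎

### Proof of Theorem 1(1) and (2)

Part (1) is contained in Theorem 2(a). For (2), take $\varphi\in C_c(\Omega)$ with $\varphi\ge\mathbf 1_{\overline E}$. Since $\mathcal B_{u_j}\le B(Du_j)\,m\le0$,
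$$\int_EB(Du_j)\,dm\ge\int\varphi\,d\mathcal B_{u_j}.$$
Apply Theorem 2(b) and let $\varphi\downarrow\mathbf 1_{\overline E}$. ∎

## 4. Quasiregular recovery sequences

The combination of holomorphic motions with Jensen's and Harnack's inequalities goes back to [3, 7], where it gives upper bounds for derivatives. We need a lower bound. It comes from the fact that $\sigma_f\ne0$ forces asymptotic equality in Harnack's inequality.

**Proposition 7.** *Let $f=f^\mu$ with $|\mu|\le k\mathbf 1_{\mathbb D}$. There are $\mu_j\in C_c^\infty(\mathbb D)$ with $\|\mu_j\|_\infty<k$ such that $f_j=f^{\mu_j}\to f$ uniformly and $B(Df_j)\,m\to\mathcal B_f$ weakly\* in $\mathbb C$.*

*Proof.* **Step 1: set-up.** The measure $\sigma_f$ is supported in $\overline{\mathbb D}$. Let $s$ be its total mass. On $\mathbb C\setminus\overline{\mathbb D}$ we have $|Df|^p=-B(Df)$, which is integrable on bounded sets. So Theorem 2(a) gives
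$$s=\lim_{q\uparrow p}\frac{p-q}p\int_{\mathbb D}|Df|^q.$$
Take $2<q_j\uparrow p$ and put $\delta_j=p-q_j$. By (F4) and Fatou's lemma, we can choose $\nu_j\in C_c^\infty(\mathbb D)$ with $|\nu_j|\le k$, $\nu_j\to\mu$ in measure, and
$$Z_j:=\int_{\mathbb D}|\partial_zf^{\nu_j}|^{q_j}\ge\int_{\mathbb D}|\partial_zf|^{q_j}-1.$$
Since $|Df|\le(1+k)|\partial_zf|$,
$$\liminf_{j\to\infty}\frac{\delta_j}p(1+k)^pZ_j\ge s.\tag{4.1}$$

Put $\Phi_{j,\lambda}=\partial_zf^{\lambda\nu_j/k}$ and $b(r)=(1-r/k)(1+r)^{p-1}$. We claim that there are $\lambda_j\in(0,k)$ with $\lambda_j\to k$ and
$$\liminf_{j\to\infty}b(\lambda_j)\int_{\mathbb D}|\Phi_{j,\lambda_j}|^p\ge s.\tag{4.2}$$
This is trivial if $s=0$. So in Step 2 we assume $s>0$, and then $Z_j\to\infty$ by (4.1).

**Step 2: proof of (4.2).** Consider the probability densities $\rho_j=|\Phi_{j,k}|^{q_j}/Z_j$ on $\mathbb D$, and put
$$\psi_j(\lambda)=\int_{\mathbb D}\rho_j\log|\Phi_{j,\lambda}|\,dm.$$
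By (F4), $\psi_j$ is harmonic in $\mathbb D$, and $\psi_j(0)=0$. The area theorem gives $\int_{\mathbb D}|\Phi_{j,\lambda}|^2\le\pi/(1-|\lambda|^2)$. Jensen's inequality, applied to $\int\rho_j\log(|\Phi_{j,\lambda}|^2/\rho_j)$, therefore yields
$$2\psi_j(\lambda)\le q_j\psi_j(k)-\log Z_j+\log\frac\pi{1-|\lambda|^2}.\tag{4.3}$$
Taking $\lambda=0$ shows that $\psi_j(k)\to+\infty$.

By (4.3), the harmonic functions $h_j=\psi_j/\psi_j(k)$ are, for large $j$, locally uniformly bounded above. They vanish at $0$, so they form a normal family. Every limit $h$ satisfies $h\le p/2$, $h(0)=0$ and $h(k)=1$.

Thus $1-2h/p$ is the Poisson integral of a probability measure on $\partial\mathbb D$, and its value at $k$ is
$$1-\frac2p=\frac{1-k}{1+k}.$$
This number is the minimum of the Poisson kernel $(1-k^2)/|\zeta-k|^2$ over $|\zeta|=1$, and the minimum is attained only at $\zeta=-1$. So the measure is the point mass at $-1$, and
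$$h(\lambda)=p\operatorname{Re}\frac\lambda{1+\lambda}.$$
It follows that $h_j\to h$ locally uniformly, together with derivatives.

Since $1+k=pk$, the derivative of $h$ along the real axis at $k$ is $1/(pk^2)$. Hence, for large $j$, there is $\lambda_j\in(0,k)$ with
$$h_j(\lambda_j)=1-\frac{\delta_j}p=\frac{q_j}p,\qquad k-\lambda_j=(1+o(1))\,k^2\delta_j.$$
By Jensen's inequality again,
$$\int_{\mathbb D}|\Phi_{j,\lambda_j}|^p=Z_j\int_{\mathbb D}\rho_j\,\frac{|\Phi_{j,\lambda_j}|^p}{|\Phi_{j,k}|^{q_j}}\ge Z_j\exp\big(p\psi_j(\lambda_j)-q_j\psi_j(k)\big)=Z_j.$$
Also
$$b(\lambda_j)=(1+o(1))\,k\delta_j(1+k)^{p-1}=(1+o(1))\,\frac{\delta_j}p(1+k)^p.$$
So (4.2) follows from (4.1).

**Step 3: conclusion.** Put $\mu_j=\lambda_j\nu_j/k$. Then $|\mu_j|\le\lambda_j<k$, and $f_j=f^{\mu_j}\to f$ uniformly and in $W^{1,2}_{\rm loc}$. We have
$$-B(Df_j)=b(|\mu_j|)\,|\partial_zf_j|^p,\qquad b'(r)=-p(p-1)\,r(1+r)^{p-2}\le0.$$
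So the functions $-B(Df_j)-b(\lambda_j)|\partial_zf_j|^p$ are nonnegative. Since $b(\lambda_j)\to0$, they converge locally in measure to $-B(Df)$.

Let $0\le\varphi\in C_c(\mathbb C)$ equal $1$ on $\overline{\mathbb D}$. Fatou's lemma and (4.2) give
$$\limsup_{j\to\infty}\int\varphi B(Df_j)\le\int\varphi B(Df)-s=\int\varphi\,d\mathcal B_f.$$
By Theorem 2(b), the measures $B(Df_j)\,m$ are locally bounded, and each weak\* limit point $\tau$ satisfies $\tau\ge\mathcal B_f$. We have just shown that $\int\varphi\,d(\tau-\mathcal B_f)\le0$ for all such $\varphi$. Hence $\tau=\mathcal B_f$. ∎

### Proof of Theorem 1(3)

Let $Q\subset\Omega$ be a compact set such that every bounded component of $\mathbb C\setminus Q$ meets $\mathbb C\setminus\Omega$. The interiors of such sets exhaust $\Omega$. After rescaling we may assume $Q\subset\mathbb D$.

Let $\mu$ be the dilatation of $u$ on $\Omega\cap\mathbb D$, and $0$ elsewhere. Put $f=f^\mu$. On $\Omega\cap\mathbb D$ we have $u=h\circ f$ with $h$ holomorphic. There $|Du|=|h'\circ f||Df|$ and $B(Du)=|h'\circ f|^pB(Df)$, so (3.4) gives
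$$\mathcal B_u=|h'\circ f|^p\,\mathcal B_f\quad\text{on }\Omega\cap\mathbb D.$$

By Runge's theorem, $h$ is a uniform limit on $f(Q)$ of rational functions
$$R(w)=\frac{P(w)}{\prod_i(w-f(a_i))},\qquad a_i\in\mathbb C\setminus\Omega,$$
with $P$ a polynomial. The derivatives converge locally uniformly in the interior of $f(Q)$.

Fix such an $R$, take $f_j$ from Proposition 7, and put $R_j(w)=P(w)/\prod_i(w-f_j(a_i))$. The maps $R_j\circ f_j$ are smooth on all of $\Omega$ and $K_j$-quasiregular with $K_j<K$. They converge locally uniformly to $R\circ f$, and
$$B(D(R_j\circ f_j))\,m=|R_j'\circ f_j|^pB(Df_j)\,m\longrightarrow|R'\circ f|^p\,\mathcal B_f\quad\text{weakly* in }\Omega.$$

Now let $\varepsilon>0$, and take finitely many test functions $\varphi$ supported in the interior of $Q$. Choosing first $R$ and then $j$, we obtain a map $v=R_j\circ f_j$ with $\sup_Q|v-u|<\varepsilon$ and $|\int\varphi B(Dv)-\int\varphi\,d\mathcal B_u|<\varepsilon$ for each of these $\varphi$.

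A diagonal argument over an exhaustion of $\Omega$ and a countable dense family of test functions gives the required sequence. Its energy densities are locally bounded in $L^1$ by Theorem 2(b), so the convergence extends to all test functions. The equality statement follows because $-B(Du_j)\,m$ are positive measures whose weak\* limit does not charge $\partial E$. ∎

### Proof of Theorem 1(4)

By (1.2), condition (1.3) is equivalent to $\sigma_u=0$. In that case (1.1) follows from part (2). If $\sigma_u\neq0$, choose a disc $E\Subset\Omega$ with $\sigma_u(E)>0=\sigma_u(\partial E)$. The sequence from part (3) violates (1.1) on $E$. ∎

## 5. Recovery sequences without a distortion bound

Put $P_T=G_{2T}-G_T$. Then $P_T(A)=T^pP_1(A/T)$ and $|P_1(A)|\le C|A|^2$. Also $P_T(A)=0$ for $|A|\le T$.

**Lemma 8.** *For all matrices $A,H$ and all $T>0$,*
$$P_T(A+H)+P_T(A-H)-2P_T(A)\le CT^{p-2}\Big(|H|^2\mathbf 1_{\{|A|+|H|>T\}}+|A|^2\mathbf 1_{\{\det A<0,\ |A|>T/2\}}\Big).$$

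*Proof.* We may assume $T=1$ and $|A|+|H|>1$. If $|H|\ge|A|/4$, the quadratic bound on $P_1$ suffices. So let $|H|<|A|/4$, which forces $|A|>4/5$. If $\det A<0$, the quadratic bound again suffices.

If $\det A\ge0$, then $|a_+|\ge|A|/2$. Every matrix on the segment $[A-H,A+H]$ then has conformal part of modulus at least $1/5$. It is enough to show that $\nabla P_1$ is Lipschitz on $\{|a_+|\ge1/5\}$.

Since $M_t(A)=\big(|a_-|^2-(|a_+|-t)^2\big)\mathbf 1_{\{t<|A|\}}$, and the bracket vanishes at $t=|A|$, we have
$$\nabla_{a_+}P_1=-2\alpha_0(|A|)\,a_++2\alpha_1(|A|)\frac{a_+}{|a_+|},\qquad\nabla_{a_-}P_1=2\alpha_0(|A|)\,a_-,$$
where $\alpha_n(r)=c_p\int_1^2t^{p-3+n}\mathbf 1_{\{t<r\}}\,dt$. The functions $\alpha_n$ are Lipschitz and are constant for $r\ge2$. This proves the claim. ∎

**Proposition 9.** *Let $v\in X(\mathbb C)$ have compact support in a bounded open set $V$. There are $v_j\in C_c^\infty(V)$ such that $v_j\to v$ uniformly, $B(Dv_j)$ is bounded in $L^1$, and $B(Dv_j)\,m\to\mathcal B_v$ weakly\* in $\mathbb C$.*

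*Proof.* Constants may depend on $v$, $V$ and $p$, but not on the parameters $N$, $T$, $n_0$ below.

**Step 1: construction.** Let $g$ be the Hardy–Littlewood maximal function of $|Dv|$. Proposition 6 gives $Dv\in L^{p,\infty}$, so
$$|\{g>t\}|\le Ct^{-p}.\tag{5.1}$$
We use Lipschitz truncation, as in [1]. The map $v$ is $C2^i$-Lipschitz on $\{g\le2^i\}$. Let $v^i$ be a $C2^i$-Lipschitz extension of this restriction to $\mathbb C$. Then $Dv^i=Dv$ a.e. on $\{g\le2^i\}$, and $|Dv^i|\le C\min(g,2^i)$. For large $i$ the map $v^i$ is compactly supported in $V$, and $v^i\to v$ in $W^{1,2}$ by (5.1).

For large $N$ define
$$w_N=\frac1N\sum_{i=N+1}^{2N}v^i,\qquad\omega(t)=\frac1N\,\#\{i:\ N<i\le2N,\ 2^i\ge t\}.$$
Then $w_N\to v$ in $W^{1,2}$. The function $\omega$ is nonincreasing, takes values in $[0,1]$, vanishes for $t>4^N$, and satisfies
$$|\omega(t)-\omega(t')|\le\big(1+|\log_2(t/t')|\big)/N.$$
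Summing a geometric series over the indices with $2^i<g$, we get
$$|Dw_N|\le C\min(g,4^N),\qquad|Dw_N-\omega(g)Dv|\le\frac CN\min(g,4^N).\tag{5.2}$$
Consequently $|B(Dw_N)|\le|B(Dv)|+\frac CN\min(g,4^N)^p$. By (5.1), $\int_V\min(g,4^N)^p\le CN$. So $B(Dw_N)$ is bounded in $L^1$.

**Step 2: one dyadic scale.** Apply Lemma 8 with $A=\omega(T)Dv$ and $H=Dw_N-A$. The field $A-H$ is the gradient of the compactly supported map $2\omega(T)v-w_N$. So $\int P_T(A-H)\ge0$ by (2.4).

By (5.2), $|A|+|H|\le Cg$ and
$$|H|\le\frac CN\big(1+|\log(g/T)|\big)\,g.$$
Since $p>2$, (5.1) gives $T^{p-2}\int_{\{Cg>T\}}|H|^2\le C/N^2$. Therefore
$$\int P_T(Dw_N)\le2\int P_T(\omega(T)Dv)+\frac C{N^2}+CT^{p-2}\int_{\{\det Dv<0,\ |Dv|>T/2\}}|Dv|^2.\tag{5.3}$$

**Step 3: summation.** Fix $T_0=2^{n_0}$ with $n_0\in\mathbb N$. By Lemma 5 and (5.2),
$$B(Dw_N)=G_{T_0}(Dw_N)+\sum_{n_0\le n\le2N+C}P_{2^n}(Dw_N).$$
We sum (5.3) over these values $T=2^n$. The middle terms contribute $O(1/N)$.

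For the first terms, note that $P_T(\omega Dv)=\omega^pP_{T/\omega}(Dv)$ when $\omega>0$, and that it vanishes when $\omega=0$. Since $\omega$ is nonincreasing and at most $1$, the intervals $[T/\omega(T),\,2T/\omega(T))$ are disjoint subsets of $[T_0,\infty)$. By (2.4), the first terms contribute at most
$$\varepsilon_1(T_0)=2c_p\int_{T_0}^\infty t^{p-3}\Big(\int M_t(Dv)\Big)dt.$$
This tends to $0$ as $T_0\to\infty$, because the integral in (3.6) is finite.

The last terms contribute at most
$$\varepsilon_2(T_0)=C\int_{\{\det Dv<0,\ |Dv|>T_0/2\}}|Dv|^p.$$
This also tends to $0$, because $B(A)\ge\frac{p-2}2|A|^p$ when $\det A<0$, and $B(Dv)^+\in L^1$.

Finally, as $N\to\infty$ we have $\int G_{T_0}(Dw_N)\to\int G_{T_0}(Dv)$, and this limit is at most $\mathcal B_v(\mathbb C)$ by (3.6). Letting $N\to\infty$ and then $T_0\to\infty$, we obtain
$$\limsup_{N\to\infty}\int B(Dw_N)\le\mathcal B_v(\mathbb C).$$

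By Theorem 2(b), every weak\* limit point of $B(Dw_N)\,m$ is at least $\mathcal B_v$. Its total mass is no larger, so it equals $\mathcal B_v$. Mollifying each Lipschitz map $w_N$ at a sufficiently small scale gives smooth maps with the same properties. They converge uniformly by Lemma 4 and the compact Sobolev embedding. ∎

**Proof of Theorem 2(c).** Take a cut-off function $\chi$ equal to $1$ near $\overline U$. By (2.2), Proposition 9 applies to $v=\chi u$, and $\mathcal B_v=\mathcal B_u$ on $U$. ∎

## 6. Proof of Theorem 3

(a) Multiply all the maps by one cut-off function equal to $1$ near $\overline\Omega$. By (2.2), we may thus assume that they are supported in a fixed disc. By (2.4) and the second part of (F2),
$$\liminf_j\int M_t(Du_j)\ge\int M_t(Du)\qquad\text{for every }t>0.$$
These integrals are nonnegative, so Fatou's lemma in (3.6) gives $\liminf_j\mathcal B_{u_j}(\mathbb C)\ge\mathcal B_u(\mathbb C)$. Since $\mathcal B_{u_j}=\mathcal B_u$ on the open set $\mathbb C\setminus\overline\Omega$, the claim follows.

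(b) The right side equals $\mathcal B_v(\overline\Omega)$. It is a lower bound by (a), and it is attained by Proposition 9.

(c) Every competitor satisfies
$$\int_\Omega|Dv|^2\le K\int_\Omega\det Dv=K\int_\Omega\det Dg.$$
So a minimizing sequence has a subsequence converging weakly in $W^{1,2}(\Omega)$ and strongly in $L^1(\Omega)$. Weak $W^{1,2}$ limits of $K$-quasiregular maps are $K$-quasiregular, so the limit is a competitor. By (a) it is a minimizer. ∎

**Remark.** Theorem 3(c) concerns the corrected energy $\mathcal B_v$. The quasiregular recovery sequences of Theorem 1(3) do not preserve boundary values, so we do not claim that this minimum equals the infimum of the uncorrected integral over the same Dirichlet class. Whether that infimum is always attained is not decided here.
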